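\documentclass[12pt,leqno]{article}
\usepackage{geometry,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\diamondsuit$\vspace{.4cm}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Genic selection can lengthen genealogies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a haploid asexual population of size $N$ in which the fitness of an individual depends only on its own type. Such selection is commonly expected to shorten genealogies. We show that this is false in general. There are Wright--Fisher models with constant fitnesses in which, in equilibrium, two individuals have with high probability no common ancestor within $N^2/(\log N)^9$ generations, whereas the neutral mean is $N$. In the Wright--Fisher diffusion with finitely many types, the coalescence time can be made arbitrarily long. More generally, constant fitnesses can imitate any linear frequency--dependent selection.
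\end{abstract}

\section{Introduction}

The neutral diversity of a population measures the depth of its genealogy, and selection at linked sites changes that depth. Two kinds of selection are usually opposed. Balancing selection, under which a type is favored when it is rare, keeps lineages apart and deepens the genealogy \cite{kdh}. Genic selection, under which every haploid type has its own fitness, concentrates the ancestry on the fitter individuals. It reduces diversity in the classical theories of heritable fitness variation \cite{rob}, of hitchhiking \cite{msh} and of background selection \cite{cmc}. We ask whether it always does so.

The Wright--Fisher model with genic selection has three parameters:

$N$ is the size of the population,

$w:E\to(0,\infty)$ is the fitness function, on a finite set $E$ of types,

$Q$ is a stochastic matrix on $E$, which describes mutation.

\noindent In each generation, the $N$ individuals choose their parents independently, with probabilities proportional to fitness. A child whose parent has type $e$ receives type $e'$ with probability $Q(e,e')$. When all entries of $Q$ are positive, there is a unique equilibrium. We then denote by $T_2$ the number of generations back to the most recent common ancestor of two distinct individuals. If $w$ is constant, $T_2$ is geometric with mean $N$. For any $w$, two individuals have the same parent with probability at least $1/N$, by the Cauchy--Schwarz inequality.

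With time counted in units of $N$ generations, and selection and mutation of order $1/N$, the type frequencies are described by the diffusion
\begin{equation}\label{wf}
\left\{
\begin{aligned}
dX_e&=\Big[X_e\Big(f_e-\sum_{e'}f_{e'}X_{e'}\Big)+(XG)_e\Big]dt+d\M_e,\\
d\langle\M_e,\M_{e'}\rangle&=X_e(\delta_{e,e'}-X_{e'})\,dt.
\end{aligned}
\right.
\end{equation}
Here $f\in\R^E$ is the fitness, $G$ is a matrix of mutation rates, and the $\M_e$ are continuous martingales. Depperschmidt, Greven and Pfaffelhuber \cite{dgp} constructed the evolving genealogy of this model. For constant $f$, the equilibrium coalescence time $T_2$ is exponential with mean $1$. They raised the problem of showing that genealogical distances are shorter under genic selection, and obtained this for two types and weak selection, in the sense of Laplace transforms. Huss and Pfaffelhuber \cite{hp} proved a similar result for the length of the tree. The preprint of Grieshammer \cite{gri} gives stochastic domination by the neutral distance, again for two types. As far as we know, the question was open for a general type space.

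We answer it in the negative. The comparison with the neutral case fails even up to a constant factor.

\begin{theorem}\label{th1}
Let $\delta>0$. For all large $N$ there is a Wright--Fisher model with at most $N^2$ types, with fitnesses in $[N^{-2},N^2]$ and with positive mutation probabilities, such that in equilibrium
$$\P\left(T_2>\frac{N^2}{(\log N)^9}\right)\ge1-\delta.$$
\end{theorem}

\begin{theorem}\label{th2}
Let $\delta>0$ and $t>0$. There are a finite set $E$, a vector $f$ and a rate matrix $G$ with positive off--diagonal entries such that, in the equilibrium of \eqref{wf}, $\P(T_2>t)\ge1-\delta$.
\end{theorem}

Behind Theorem \ref{th2} lies a more general fact. For a real $M\times M$ matrix $\Gamma$, the diffusion with frequency--dependent selection and payoff matrix $\Gamma$ is
\begin{equation}\label{game}
dF_k=F_k\big((\Gamma F)_k-F\cdot\Gamma F\big)dt+d\M_k,\qquad
d\langle\M_k,\M_l\rangle=F_k(\delta_{k,l}-F_l)\,dt.
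\end{equation}
Symmetric matrices give diploid selection with arbitrary dominance. The choice $\Gamma=-\sigma I$, with $\sigma>0$, gives heterozygote advantage.

\begin{theorem}\label{th3}
Let $\Gamma$, $F(0)$ and $P>0$ be given. There is a sequence of diffusions \eqref{wf}, with constant coefficients and suitable initial states, with the following properties. Their finite type spaces are divided into $M$ families, between which there is no mutation. The vector of family frequencies converges in law, in $L^1([0,P];\R^M)$, to the solution of \eqref{game}.
\end{theorem}

Our examples are built for the purpose. They have many types and large fitness differences, and they do not conflict with the results for two types. They show that any proof that selection reduces diversity must use some structure of the mutations or of the fitnesses. We do not know whether the exponent $2$ in Theorem \ref{th1} is optimal.

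The main difficulty is that genic selection is linear. In an infinite population, the masses of two families solve separate linear equations, up to a common normalization. Halving one of them now halves its relative size for ever. This is why fitnesses which vary in time do not protect a haploid polymorphism \cite{dem}. A restoring force can therefore only come from resampling. But resampling preserves expectations, and on its own it destroys polymorphism.

The way around this has a parallel in the work of Audiffren and Pardoux \cite{ap} on Muller's ratchet. They observe that the mean load is driven by a process $W(A_t)-cA_t$, where $W$ is a Brownian motion and $A$ is a clock which they cannot estimate. A faster clock only pushes this process down, and an exponential supermartingale bounds its upward excursions whatever the clock may be. Now the logarithm of the frequency $x$ of a class under resampling has the same form, $W(A_t)-A_t/2$, with $dA=(1-x)\,dt/(Nx)$. We let each family control the clock of one of its own classes.

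More precisely, each family periodically produces a small \emph{reserve} class, which will later be very fit. With a probability which increases with its frequency, the family also produces a \emph{bloom}, a type which almost takes over the population and then disappears. A bloom speeds up the clock of the reserve, which is then lost, as in a click of the ratchet. The expectation of the reserve is carried by an event of probability close to $1/N$, which we do not see. Hence common families lose their reserve more often than rare ones. That reproductive variance is costly in a finite population goes back to Gillespie \cite{gil}; the point here is that this cost can increase with the frequency. The supermartingale argument of \cite{ap} serves in Lemmas \ref{confine}, \ref{over} and \ref{sync}.

Section 2 collects some tools and defines the basic construction. In section 3 we show that it keeps several families alive when the environment is allowed to change in time. Section 4 removes the dependence on time and proves Theorem \ref{th1}. Section 5 treats the diffusion and proves Theorem \ref{th3}, from which Theorem \ref{th2} is deduced in section 6.

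\section{Preliminary results}

\subsection{Resampling}

A generation consists of three operations on the vector $x$ of frequencies. Selection replaces $x_e$ by $x_ew(e)/\sum_{e'}x_{e'}w(e')$, mutation replaces $x$ by $xQ$, and resampling draws $N$ independent individuals from the result. A generation is \emph{neutral} if $w\equiv1$ and $Q=I$. A \emph{class} is a set of types.

If a class has expected size $\mu$ in a resampling, Chernoff's bound gives
\begin{equation}\label{chernoff}
\P(\text{its relative error exceeds }u)\le2e^{-u^2\mu/3},\qquad 0<u\le1.
\end{equation}
Over $n$ successive resamplings, its frequency is a martingale which is a sum of $Nn$ increments, each with range $1/N$. The Azuma--Hoeffding inequality gives
\begin{equation}\label{azuma}
\P\Big(\max_{j\le n}|x_j-x_0|>u\Big)\le2e^{-2u^2N/n}.
\end{equation}

In the diffusion, the role of resampling is played by \eqref{wf} with $f=0$ and $G=0$, run for a time $1/N$. It sends the frequency $x$ of a class to a random variable $x'$ with
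\begin{equation}\label{var}
\E x'=x,\qquad \mathrm{Var}\,x'\le x/N.
\end{equation}
The law of $x'$ is known \cite{eg,tav}. Let $D$ be the number of blocks of Kingman's coalescent at time $1/N$, and given $D$, let $k$ be binomial with parameters $D$ and $x$. Then $x'$ has the Beta$(k,D-k)$ law, with $x'=0$ if $k=0$ and $x'=1$ if $k=D$. Moreover $D/N\to2$ in probability \cite{ber}. In particular,
\begin{equation}\label{dies}
\P(x'>0)\to0\quad\text{if }Nx\to0.
\end{equation}

\subsection{Tags}

Suppose that the types are divided into $M$ families. At time $0$, give every individual a \emph{tag} equal to its family. Tags are inherited, never mutate and do not affect fitness. Let $\Phi_k(t)$ be the frequency of tag $k$ at time $t$. Individuals with different tags have different ancestors at time $0$. Hence, for a population in equilibrium, in both models,
\begin{equation}\label{tag}
\P(T_2>t)\ge1-\E\sum_{k=1}^M\Phi_k(t)^2.
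\end{equation}
This is the only property of the genealogy that we use.

\subsection{Clocks in the diffusion}\label{clocks}

Let $\T$ be a circle of length $|\T|$. Let $f(\cdot,\theta)$ and $G(\theta)$ be fitness vectors and rate matrices on $E$, continuous in $\theta\in\T$. Put $\mathcal A\varphi=\partial_\theta\varphi+G(\theta)\varphi$. A continuous process $X$ of probability measures on $E\times\T$ is a Fleming--Viot process with these coefficients if, for every $\varphi$ of class $C^1$ in $\theta$,
\begin{equation}\label{fv}
\langle X_t,\varphi\rangle-\int_0^t\big[\langle X_u,\mathcal A\varphi\rangle+\mathrm{Cov}_{X_u}(f,\varphi)\big]du
\end{equation}
is a martingale with quadratic variation $\int_0^t\mathrm{Var}_{X_u}(\varphi)\,du$.

This martingale problem is well posed \cite[Section 3]{ek93}. By compactness, its solution depends continuously in law on the initial state. If $X_0$ is carried by $E\times\{\theta_0\}$, then $X_t$ is carried by $E\times\{\theta_0+t\}$. Its marginal on $E$ then solves \eqref{wf} with the time--dependent coefficients $f(\cdot,\theta_0+t)$ and $G(\theta_0+t)$.

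Let $\T_n$ consist of $n$ equally spaced points of $\T$, and let $\eta_n\ge0$ tend to $0$. The \emph{$n$--th clock model} is the diffusion \eqref{wf} on $E\times\T_n$, with fitness $f$ and the following constant mutation rates. The first coordinate changes according to $G(\theta)$, the second moves one step forward at rate $n/|\T|$, and at rate $\eta_n$ the type is redrawn uniformly.

\begin{lemma}\label{clock}
Any sequence of solutions of the clock models is tight, and every limit point solves \eqref{fv}. The same holds if the individuals carry tags.
\end{lemma}

\bpf
For $\varphi$ of class $C^1$, the mutation generators applied to $\varphi$ converge uniformly to $\mathcal A\varphi$. Thus $\langle X,\varphi\rangle$ has bounded drift and bounded rate of quadratic variation, uniformly in $n$. Since the type space is compact, this gives tightness. The drift and the quadratic variation are continuous functionals of the path, so they pass to the limit.
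\epf

\subsection{Rounds}

From now on $E_M=\{1,\dots,M\}\times\{o,b,r\}$, with $M\ge2$. The first coordinate is the family. The letters stand for ordinary, bloom and reserve. We write $F_k$ for the total frequency of family $k$. A state is \emph{ordinary} if all individuals carry the letter $o$, and it is then described by $F$.

Let $i,j$ be two families, possibly equal, and let $\beta\ge0$ and $s,m,R>0$. A \emph{round} starts from an ordinary state and consists of three steps. Each step is a selection, a mutation and a resampling, in this order.
\begin{description}
\item[Step 1.] All fitnesses are $1$. Type $(j,o)$ mutates to $(j,b)$ with probability $\beta/N$, and type $(i,o)$ mutates to $(i,r)$ with probability $m/N$.
\item[Step 2.] The bloom has fitness $RN$, and all other types have fitness $1$. There is no mutation.
\item[Step 3.] The bloom has fitness $N^{-2}$, the reserve has fitness $sN/m$, and the ordinary types have fitness $1$. Every type $(k,\cdot)$ mutates to $(k,o)$.
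\end{description}
A round ends in an ordinary state, and no mutation changes the family. Let $K/N$ be the frequency of the bloom after Step 1, and put $\chi=\one_{\{K=0\}}$. The selection in Step 2 divides the frequency of every type other than the bloom by
\begin{equation}\label{Z}
Z=1-K/N+RK.
\end{equation}

\section{The result in a changing environment}

In this section $w$ and $Q$ may depend on the generation. We fix $M$ and choose
\begin{gather*}
L=(\log N)^{11/10},\quad s=\frac1L,\quad m=L,\quad R=\frac N{L^4},\quad n=\Big\lfloor\frac N{L^3}\Big\rfloor,\\
a=\frac{e^{-3}}M,\qquad \xi=\frac a{4M}.
\end{gather*}
Constants $c,C>0$ depend only on $M$, and $N$ is large. An event is \emph{negligible} if its probability is at most $Ce^{-cL}$. This bound is $o(N^{-3})$, because $L/\log N\to\infty$.

The \emph{block} of family $i$ is a round with $j=i$ and $\beta=1$, followed by $n$ neutral generations. We put $y_{kl}=\log(F_k/F_l)$.

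\begin{lemma}\label{block}
Run the block of family $i$ from an ordinary state $F$ with $\min_kF_k\ge a$. Then $\P(\chi=1)=(1-F_i/N)^N$. Moreover there is an event of probability at least $1-CL^5/N$, on which we call the block good, where the following holds. The increments over the block satisfy
\begin{equation}\label{incr}
\big|\Delta y_{kl}-s\chi(\one_{k=i}-\one_{l=i})\big|\le\xi s\quad\text{for all }k,l,
\end{equation}
and throughout the neutral generations the frequency of family $k$ is at most $2F_k$.
\end{lemma}

\bpf
The variable $K$ is binomial with parameters $N$ and $F_i/N$. This gives the first claim. It also gives $\P(K\ge q)\le1/q!$, so that $\{K>L\}$ is negligible. Put $u=\xi/20$. We go through the steps, discarding at each of them an exceptional event.

In Step 1, the ordinary class of each family has expected size at least $aN/2$, and the reserve has expected size $mF_i\ge aL$. By \eqref{chernoff}, outside a negligible event, their relative errors are at most $us$ and $u$ respectively.

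In Step 2 we have $Z\le1+N/L^3$, so each ordinary class has expected size at least $cL^3$. Since $s^2L^3=L$, its relative error is again at most $us$ outside a negligible event. For the reserve there are two cases. If $K=0$, then $Z=1$, the reserve has expected size at least $cL$, and its relative error is at most $u$ outside a negligible event. If $K\ge1$, then $Z\ge R$ and the reserve has expected size at most $2m/R=2L^5/N$. It is therefore empty, except with probability at most $2L^5/N$.

In Step 3, multiply each frequency by the corresponding fitness. The ordinary class of family $k$ contributes $Z^{-1}F_k$, with relative error at most $2us+o(s)$. The reserve contributes $\chi sF_i=Z^{-1}\chi sF_i$, with relative error at most $3u$. The bloom contributes at most $N^{-2}\le Z^{-1}/N$. So after selection and mutation the family frequencies $p_k$ are proportional to
$$F_k\exp\big(s\chi\one_{k=i}+\epsilon_k\big),\qquad|\epsilon_k|\le7us.$$
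In particular $p_k\ge a/2$.

There remain $n+1$ resamplings. By \eqref{azuma}, and since $s^2N/(n+1)\ge L/2$, outside a negligible event the frequency of each family $k$ stays within $usa/2\le usp_k$ of $p_k$. This changes $y_{kl}$ by at most $3us$. The total error is at most $17us\le\xi s$, and the last claim is clear.
\epf

A \emph{cycle} consists of the blocks of the families $1,\dots,M$, in this order. By \eqref{incr}, as long as the blocks are good, each $y_{kl}$ stays within $2s$ of its value at the start of the cycle, at the ends of all blocks. Thus if a cycle starts with $\max y_{kl}\le2$, each block which follows good blocks starts with $\max y_{kl}\le3$, and so with $a\le F_k\le e^3/M$ for all $k$. We call a cycle good if all its blocks are good.

\begin{lemma}\label{confine}
Start from an ordinary state with $\max y_{kl}\le1$, and let $J\le N$. With probability at least $1-CJL^5/N$, the first $J$ cycles are good and each of them ends with $\max y_{kl}\le2$.
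\end{lemma}

\bpf
Put $\lambda=a/4$ and $\gamma=\lambda/s=\lambda L$, and fix $k\ne l$. Consider a cycle which starts from $F$, with $\max y\le2$. Let $\G$ be the event that it is good, and let $\chi_i$ be the variable $\chi$ of its $i$--th block. By Lemma \ref{block}, $\P(\G^c)\le CL^5/N$, and on $\G$
$$\gamma\,\Delta y_{kl}\le\lambda(\chi_k-\chi_l)+\lambda M\xi.$$
The frequencies at the start of the blocks are $F+O(s)$ as long as the blocks are good. Hence $\E[\chi_i;\G]=e^{-F_i}+o(1)$, uniformly in $F$.

Suppose first that $y_{kl}\ge1$. Then
$$e^{-F_l}-e^{-F_k}\ge e^{-1}(F_k-F_l)\ge(1-e^{-1})a,$$
so $\E[\chi_k-\chi_l;\G]\le-a/2$. Using $e^v\le1+v+v^2$ for $|v|\le1$, we obtain
$$\E\big[e^{\gamma\Delta y_{kl}};\G\big]\le e^{\lambda M\xi}\Big(1-\frac{\lambda a}2+\lambda^2\Big)\le\exp\Big(\lambda\Big[M\xi-\frac a2+\lambda\Big]\Big)=1.$$
If instead $y_{kl}<1$, then on $\G$ the value of $e^{\gamma y_{kl}}$ at the end of the cycle is at most $e^{\gamma+2\lambda}\le2e^\gamma$.

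Let $\zeta$ be the first cycle which is not good, or which ends with $\max y>2$. Let $\Xi_q$ be the value of $e^{\gamma y_{kl}}$ after $q\wedge\zeta$ cycles if these cycles are all good, and $\Xi_q=0$ otherwise. The two cases above show that $\Xi_q-2qe^\gamma$ is a supermartingale. Hence
$$\P(\Xi_J>e^{2\gamma})\le(1+2J)e^{-\lambda L}.$$
If $\zeta\le J$, then either cycle $\zeta$ is not good, or $\Xi_J>e^{2\gamma}$ for some pair $k,l$. The first event has probability at most $CJL^5/N$. The second has probability at most $M^2(1+2J)e^{-\lambda L}$, which is of smaller order.
\epf

We call \emph{reshuffling} the generation in which all fitnesses are $1$ and every individual mutates to $(k,o)$, with $k$ uniform. Our \emph{programme} is a reshuffling followed by $J=\lfloor N/(\log N)^{5.6}\rfloor$ cycles. Since $L^3=(\log N)^{3.3}$, its length is
\begin{equation}\label{period}
P=1+JM(n+3)\sim\frac{MN^2}{(\log N)^{8.9}}.
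\end{equation}
We number the populations which it produces from $0$ to $P-1$. A number $\theta$ is \emph{quiet} if population $\theta$ is produced by one of the neutral generations. The proportion of quiet numbers tends to $1$.

\begin{corollary}\label{prog}
Uniformly in the quiet numbers $\theta$ and in the state before the reshuffling,
$$\E\sum_kF_k(\theta)^2\le\frac{41}M+o(1).$$
\end{corollary}

\bpf
By \eqref{chernoff}, $\max y_{kl}\le1$ after the reshuffling, outside a negligible event. Since $L^5=(\log N)^{5.5}$, we have $JL^5/N\to0$. On the event of Lemma \ref{confine}, $\sum_kF_k(\theta)^2\le\max_kF_k(\theta)\le2e^3/M\le41/M$.
\epf

The model of this section is also the bootstrap particle filter with multinomial resampling. The height of its genealogical tree is known to be $O(N\log N)$ for potentials bounded above and below \cite{jmr}, and its coalescence times are $O(N)$ under strong mixing assumptions \cite{kjjs}. Lemma \ref{confine} with $M=2$ shows that the constants in these bounds cannot be independent of the model, even on a space with six points.

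\section{Proof of Theorem \ref{th1}}

We make the environment constant by letting each individual carry a counter. Choose $M>41/\delta$. For $\theta\in\Z/P\Z$, let $w_\theta$ and $Q_\theta$ be the fitness and the mutation matrix which produce population $\theta+1$ of the programme from population $\theta$. Thus $\theta=P-1$ corresponds to the reshuffling. On $E=E_M\times\Z/P\Z$ we define
$$w(e,\theta)=w_\theta(e),\qquad Q\big((e,\theta),(e',\theta')\big)=Q_\theta(e,e')\one_{\theta'=\theta+1}.$$
For large $N$ we have $|E|=3MP\le N^2$ and $N^{-2}\le w\le N^2$. Let $t=\lfloor N^2/(\log N)^9\rfloor$. By \eqref{period}, $t/P\to0$.

Consider any stationary law of this model. In each generation, with positive probability all individuals choose the same parent. From then on they all have the same counter. So under a stationary law the counter is common to the whole population. It increases by one in each generation, hence it is uniform on $\Z/P\Z$.

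Take a stationary population, indexed by $\Z$, and give the tags at time $0$. With probability $1-o(1)$, the counter at time $t$ is a quiet number $\theta\ge t$. In that case no reshuffling occurs between times $0$ and $t$, so that the tags at time $t$ are the families. Moreover, given $\theta$, the population at time $t$ has the law of population $\theta$ of the programme. By Corollary \ref{prog}, for $N$ large and for every stationary law,
\begin{equation}\label{small}
\E\sum_k\Phi_k(t)^2\le\frac{41}M+o(1)<\delta.
\end{equation}

Fix such an $N$. Replace $Q$ by $(1-\eta)Q+\eta U$, where $U$ has all its entries equal to $1/|E|$. The population is a finite Markov chain whose transition probabilities are continuous in $\eta$. As $\eta\to0$, every limit point of its stationary laws is therefore stationary for $\eta=0$. The left side of \eqref{small} is continuous in $\eta$ and in the initial law. So it is smaller than $\delta$ for some $\eta>0$, and \eqref{tag} concludes the proof.
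\epf

\section{Imitating frequency--dependent selection}

We now turn to the diffusion. Here $N$ is only an auxiliary parameter. In a round, we let resampling be the neutral diffusion run for a time $1/N$. For the moment, selection and mutation remain instantaneous maps. We fix $\beta$ and $s$, and take $m=N^{1/4}$ and $R=N^{1/2}$.

An \emph{ideal round} acts on $F$ as follows. With probability $e^{-2\beta F_j}$, it multiplies $F_i$ by $1+s$ and renormalizes. Otherwise it leaves $F$ unchanged.

\begin{lemma}\label{ideal}
Let $N\to\infty$, and start a round from ordinary states which converge to $F$. Then the final state converges in law to the result of the ideal round applied to $F$.
\end{lemma}

\bpf
We write $o_\P(1)$ for a term which tends to $0$ in probability. Apply the Beta representation to the bloom in Step 1. The variable $k$ converges in law to a Poisson variable with mean $2\beta F_j$. Given $k\ge1$, the variable $2K$ converges in law to a Gamma$(k)$ variable. Hence $\P(K=0)\to e^{-2\beta F_j}$, and with probability tending to $1$,
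$$K=0\quad\text{or}\quad1/\log N\le K\le\log N.$$
We work on this event, where $Z/N\to0$ by \eqref{Z}.

By \eqref{var}, after Step 1 the ordinary class of family $k$ has frequency $F_k+o_\P(1)$, and the reserve has frequency $(m/N)(F_i+o_\P(1))$. After Step 2 the ordinary class has frequency $Z^{-1}(F_k+o_\P(1))$, since the standard deviation of the error is at most $(ZN)^{-1/2}=o(Z^{-1})$. If $K=0$, the reserve still has frequency $(m/N)(F_i+o_\P(1))$. If $K>0$, then $N$ times its frequency before resampling is at most $(m\log N/R)(F_i+o_\P(1))$, which tends to $0$. By \eqref{dies}, it is then lost with probability tending to $1$.

In Step 3 the bloom contributes at most $N^{-2}=o(Z^{-1})$. So the family frequencies become proportional to $F_k(1+s\chi\one_{k=i})+o_\P(1)$. The last resampling changes them by $o_\P(1)$.
\epf

\begin{proposition}\label{imitate}
Let $\Gamma$, $F(0)$ and $P$ be given. There is a sequence of continuous coefficients $(f(t),G(t))_{0\le t\le P}$ on $E_M$, which vanish at $0$ and $P$ and allow no mutation between families, with the following property. The family frequencies of the solution of \eqref{wf}, started from the ordinary state $F(0)$, converge in law in $L^1([0,P];\R^M)$ to the solution of \eqref{game}.
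\end{proposition}

\bpf
Adding a constant to all entries of $\Gamma$ does not change \eqref{game}, so we may assume that $\Gamma_{ij}\le0$. We make three successive approximations. Since convergence in law is metrizable, a diagonal sequence will then have the required property.

{\it Ideal rounds.} Divide $[0,P]$ into intervals of length $h$. At the beginning of each of them, for each pair $(i,j)$, apply an ideal round with $s=\sqrt h$ and $\beta=-\Gamma_{ij}\sqrt h/2$. Follow each round by the selection which divides the weight of family $i$ by $1+s$. Then run the neutral diffusion for a time $h$.

The operation for the pair $(i,j)$ divides the weight of family $i$ by $1+\sqrt h$ with probability $-\Gamma_{ij}F_j\sqrt h+O(h)$, and otherwise does nothing. For a polynomial $\varphi$, it thus changes the expectation of $\varphi(F)$ by
$$h\,\Gamma_{ij}F_jF_i\sum_k(\delta_{i,k}-F_k)\partial_k\varphi(F)+O(h^{3/2}),$$
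uniformly on the simplex. The sum of these terms over $i$ and $j$ is $h$ times the drift part of the generator $\mathcal L$ of \eqref{game}. Each operation tends to the identity as $h\to0$. Hence the transition operator $T_h$ over one interval satisfies $(T_h\varphi-\varphi)/h\to\mathcal L\varphi$ uniformly.

Polynomials form a core for $\mathcal L$ \cite[Theorem 8.2.8]{ek86}. By \cite[Theorems 1.6.5 and 4.2.6]{ek86}, the chain observed at the multiples of $h$ converges to \eqref{game} in the Skorokhod space. The expected oscillation within one interval is $O(\sqrt h)$, so the whole path converges in law in $L^1$.

{\it Rounds.} Fix $h$. Replace the ideal rounds by rounds, and shorten each neutral interval by the time $3M^2/N$ which they take. There are finitely many rounds, and they occupy a set of times whose measure tends to $0$. By Lemma \ref{ideal} and the continuity of the neutral diffusion in its initial state, the path converges in law in $L^1$ to the previous one as $N\to\infty$.

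{\it Pulses.} Fix $h$ and $N$. The mutation matrix of Step 1 has the form $e^{G}$, and that of Step 3 is a limit of such matrices, with rate matrices $G$ which preserve the families. By continuity we may assume that both have the form $e^G$. Let $\rho$ be a continuous probability density on $[0,1]$ which vanishes at $0$ and $1$. Replace each instantaneous map by a time interval of length $\epsilon$, again taken from the neutral interval. On it, use the fitness $\epsilon^{-1}\rho(t/\epsilon)\log w$ for a selection, and the rates $\epsilon^{-1}\rho(t/\epsilon)G$ for a mutation.

Without its martingale term, equation \eqref{wf} performs exactly the required map over this interval. The martingale term has quadratic variation at most $\epsilon$, and the Lipschitz constant of the drift has a bounded time integral. By Gronwall's lemma, the result converges in probability to that of the map as $\epsilon\to0$, uniformly in the starting point. All these maps are continuous and there are finitely many of them. So the path again converges in law in $L^1$.
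\epf

\noindent{\sc Proof of Theorem \ref{th3}} :
Take one of the pairs of coefficients given by Proposition \ref{imitate}, and view it as a continuous function on the circle of length $P$. Start the $n$--th clock model, with $\eta_n=0$, from the ordinary state $F(0)$ with all clocks at $0$. It has constant coefficients, finitely many types, and no mutation between families. By Lemma \ref{clock} and uniqueness for \eqref{fv}, its family frequencies converge in law to those of the time--dependent model. A diagonal sequence concludes the proof.
\epf

\section{Proof of Theorem \ref{th2}}

We imitate a strong heterozygote advantage. Put $H=\sum_kF_k^2$.

\begin{lemma}\label{over}
Fix $M\ge2$ and $P$. Let $F$ solve \eqref{game} with $\Gamma=-\sigma I$ and $F_k(0)=1/M$. If $\sigma$ is large enough, then $\E H(u)\le2/M$ for all $u\le P$.
\end{lemma}

\bpf
Let $V=\sum_kF_k^3-H^2\ge0$. By It\^o's formula,
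$$dH=(1-H-2\sigma V)\,dt+2\sqrt V\,dB$$
for a Brownian motion $B$. This is the structure exploited in \cite{ap}. With $\gamma=\sigma/2$, the drift of $e^{\gamma H}$ is at most $\gamma e^{\gamma H}(1-\sigma V)$.

Let $\epsilon=M^{-2}$. On the boundary of the simplex, $H\ge1/(M-1)>1/M+\epsilon$. In the interior, $V$ vanishes only at the uniform vector. Hence $V\ge v$ for some $v>0$ on the compact set $\{\epsilon/2\le H-1/M\le\epsilon\}$. Take $\sigma\ge1/v$, and let $\tau$ be the time at which $H$ reaches $1/M+\epsilon$. Up to time $\tau$, the drift of $e^{\gamma(H-1/M)}$ is at most $\gamma e^{\gamma\epsilon/2}$. Therefore
$$\P(\tau\le P)\le e^{-\gamma\epsilon}\big(1+\gamma Pe^{\gamma\epsilon/2}\big),$$
which tends to $0$ as $\sigma\to\infty$. Since $1/M+\epsilon<2/M$, the result follows.
\epf

Next we check that the clocks are synchronized in equilibrium. We know nothing about the selection acting on them, but their drift is bounded by a multiple of their quadratic variation, and this is enough.

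\begin{lemma}\label{sync}
Let $X$ be a stationary solution of \eqref{fv}. Then $X_u$ is a.s. carried by $E\times\{\Theta+u\}$ for all $u$, where $\Theta$ is uniform on $\T$.
\end{lemma}

\bpf
For $\psi\in C^1(\T)$, the function $\psi(\theta-u)$ is annihilated by $\partial_u+\mathcal A$. Thus $\langle X_u,\psi(\cdot-u)\rangle$ has drift $\mathrm{Cov}_{X_u}(f,\psi(\cdot-u))$, and its rate of quadratic variation is $\mathrm{Var}_{X_u}(\psi(\cdot-u))$. By bounded pointwise approximation, this remains true when $\psi$ is the indicator of an arc $I$.

So $p_u=X_u(E\times(I+u))$ has rate of quadratic variation $p_u(1-p_u)$, and its drift is at most $2\|f\|_\infty p_u(1-p_u)$ in absolute value. With $\gamma=4\|f\|_\infty+2$, the drift of $e^{\gamma p_u}$ is at least $p_u(1-p_u)$. Hence
$$\int_0^\infty\E[p_u(1-p_u)]\,du\le e^\gamma.$$
By stationarity, the integrand is a periodic function of $u$. It therefore vanishes for almost every $u$.

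It follows that a.s., for each arc $I$ in a fixed sequence whose lengths tend to $0$, we have $X_0(E\times(I+u))\in\{0,1\}$ for almost every $u$. This forces the marginal of $X_0$ on $\T$ to be a point mass, at a point $\Theta$ say. The point moves at unit speed, by subsection \ref{clocks}. By stationarity its law is invariant under rotations.
\epf

\noindent{\sc Proof of Theorem \ref{th2}} :
Choose $M\ge2$ and $P>t$ such that
\begin{equation}\label{choice}
\frac{P-t-5P/M}{P+1}>1-\delta.
\end{equation}
By Lemma \ref{over} and Proposition \ref{imitate}, there are coefficients on $[0,P]$ for which $\int_0^P\E H(u)\,du\le3P/M$, when the initial state is ordinary and uniform. By continuity, this integral is at most $4P/M$ for all initial states in some neighborhood $\mathcal U$ of that state.

Add to $[0,P]$ an interval of length $\epsilon\le1$. On it, use $f=0$ and a pulse of mutation towards the uniform law on the ordinary types. If the pulse is strong and short enough, the state at its end lies in $\mathcal U$ with probability at least $1-1/M$, whatever the state at its beginning. We obtain continuous coefficients on the circle $\T$ of length $P+\epsilon$. After a pulse, from any previous state,
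\begin{equation}\label{Hbound}
\int_0^P\E H(u)\,du\le\frac{5P}M.
\end{equation}

Consider the clock models with these coefficients and $\eta_n=1/n$. Their mutation rates are all positive. Take them in equilibrium, indexed by $\R$, and give the tags at time $0$. By Lemma \ref{clock}, a subsequence converges to a tagged solution of \eqref{fv}, which is stationary when the tags are ignored.

By Lemma \ref{sync}, in the limit the whole population has at time $t$ the same clock $u$, which is uniform on $\T$. If $t\le u\le P$, no mutation between families occurs during $[0,t]$, so the tags at time $t$ are the families. Given $u$, the population has then been run for a time $u$ since the end of the last pulse. By \eqref{Hbound} and \eqref{choice}, the limit process satisfies
$$1-\E\sum_k\Phi_k(t)^2\ge\frac1{P+1}\int_t^P\big(1-\E H(u)\big)\,du>1-\delta.$$
The left side is the expectation of a bounded continuous functional. So the same strict inequality holds for one of the clock models. That model is a diffusion \eqref{wf} with finitely many types and constant coefficients, and \eqref{tag} gives $\P(T_2>t)\ge1-\delta$.
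\epf

\end{document}
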